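\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Oracle Mistake Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, how many mistakes it takes to learn a class of Littlestone dimension $d$ online when the class is accessible only through a consistent oracle or an ERM oracle. The answer is $3^{d}$ times a product of iterated logarithms of $d$, for deterministic and randomized learners alike. The best previous upper bound was $O(256^{d})$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{mistake bound} of an online learner is the largest number of wrong predictions it can make on a sequence of points labeled by a member of a given class. If the class is known, the optimal mistake bound is its \emph{Littlestone dimension} $d$, also called its \emph{thicket dimension} \cite{Lit88,Bha21}. The optimal learner, however, must compute dimensions of subclasses. A more modest learner sees the class only through an \emph{oracle}, which returns some member of the class that fits a given sample.

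Assos, Attias, Dagan, Daskalakis and Fishelson \cite{AADDF23} showed that such an oracle suffices for a mistake bound of $C^{d}$, with an unspecified constant $C$. Kozachinskiy and Steifer \cite{KS24} obtained $O(256^{d})$, and proved that a deterministic learner with a consistent oracle can be forced to make $3^{d}$ mistakes. For randomized learners with the stronger empirical risk minimization (ERM) oracle, Attias, Hanneke and Ramaswami \cite{AHR25} proved a lower bound of $\Omega(2^{d})$. These results leave open even the base of the exponential.

Here we close the gap. For either oracle, with or without randomization, the optimal mistake bound has order
\[
3^{d}\cdot\Big(\frac{2}{3}\log_{3}d\Big)\Big(\frac{2}{3}\log_{3}\log_{3}d\Big)\Big(\frac{2}{3}\log_{3}\log_{3}\log_{3}d\Big)\cdots,
\]
where the product continues as long as its factors exceed $1$. In particular the base is $3$, but $O(3^{d})$ mistakes do not suffice. Throughout, the hypotheses returned by the oracle are black boxes, which the learner may evaluate at any points it likes.

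Our method resembles Bhaskar's proof of the Sauer--Shelah dichotomy for thicket shatter functions \cite{Bha21}. If a family forbids the complete binary tree of depth $k+1$, then at every point one of its two halves forbids the tree of depth $k$. Bhaskar turns this into a recurrence for a counting function and solves it by summation. We do the same with a different count, namely the size of a low-dimensional family among $n$ consecutive answers of the oracle. Each summation contributes one logarithm to the product. For the lower bound, we build families on which the recurrence is nearly an equality.

Three ingredients have precedents in the work above. Multiplicative weights are run on the oracle's past answers in \cite{AADDF23}. Bounding the dimension of \emph{every} subfamily from below is the device of \cite{KS24}, and the rule on ternary digits in Section \ref{sec:packing} is modeled on the lower bound in that paper.

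\subsection*{Organization of this paper}

Section \ref{sec:oracles} fixes the model and states the theorem, and Section \ref{sec:learner} proves the upper bound. For the lower bound, Section \ref{sec:threads} produces large sets of small dimension, and Section \ref{sec:packing} packs many of them into a single class.

\section{Oracles and dimension}\label{sec:oracles}

Fix an infinite set $X$. A \emph{class} is a set $\mathcal{H}\subseteq\{0,1\}^{X}$. In each round, the learner is shown a point, predicts its label, and is told the true label. All true labels come from one member of $\mathcal{H}$. The learner does not know $\mathcal{H}$.

\begin{defn}
An \emph{ERM oracle} for $\mathcal{H}$ takes any finite labeled sample and returns a member of $\mathcal{H}$ with the fewest errors on it. A \emph{consistent oracle} need only return a member of $\mathcal{H}$ that agrees with the examples seen so far. The learner accesses a returned function by evaluating it at points of $X$, and makes finitely many oracle calls and evaluations per round.
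\end{defn}

It is convenient to regard a point as the set of hypotheses that err on it. So consider a set of \emph{elements} with a family of subsets, called \emph{columns}. A column $A$ divides a set $V$ of elements into the \emph{halves} $V\cap A$ and $V\setminus A$. It \emph{splits} $V$ if both are nonempty.

\begin{defn}
Let $\dim\emptyset=-1$, and $\dim V\ge0$ for nonempty $V$. For $k\ge0$, let $\dim V\ge k+1$ if some column divides $V$ into two halves of dimension at least $k$. The \emph{Littlestone dimension} of $\mathcal{H}$ is $\dim\mathcal{H}$, for the columns $\{h:h(x)=1\}$ with $x\in X$.
\end{defn}

\begin{rem}\label{rem:dim}
For $k\ge0$, we have $\dim V\le k$ if and only if every column leaves a half of $V$ of dimension less than $k$. Dimension is monotone in $V$, is at most $\log_{2}|V|$ for nonempty $V$, and is unchanged by complementing columns.
\end{rem}

For $x\ge1$, let $\lambda(x)=\max\{1,\log_{3}x\}$, let $\lambda_{i}$ be the $i$-th iterate of $\lambda$, and put
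\[
\Lambda(x)=\prod_{i\ge1}\max\Big\{1,\frac{2}{3}\lambda_{i}(x)\Big\}.
\]
All constants implied by $O$ and $\Omega$ are absolute.

\begin{thm}\label{thm:main}
Let $d\ge1$.
\begin{enumerate}
\item There is a deterministic learner, independent of $d$, that makes $O(3^{d}\Lambda(d))$ mistakes on every class of Littlestone dimension at most $d$, with every consistent oracle. It calls the oracle once at the start and at most once per mistake.
\item For every randomized learner, there are a finite class of Littlestone dimension at most $d$, an ERM oracle for it, and a sequence labeled by one of its members, on which the expected number of mistakes is $\Omega(3^{d}\Lambda(d))$.
\end{enumerate}
\end{thm}

We record what we need about $\Lambda$. For large $x$ we have $\Lambda(x)=\frac{2}{3}\lambda(x)\Lambda(\lambda(x))$. As a function of $\ln x$, the function $\ln\lambda(x)$ is Lipschitz with constant $1/\ln3<11/12$. Summing a geometric series,
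\begin{equation}\label{eq:regular}
1\le\frac{\Lambda(x')}{\Lambda(x)}\le\Big(\frac{\lambda(x')}{\lambda(x)}\Big)^{12}\qquad(1\le x\le x').
\end{equation}
In particular $\Lambda(x)\le\lambda(x)^{12}$. Write $\eta(y)=\lambda_{3}(y)/\lambda_{2}(y)$.

\begin{lem}\label{lem:iterate}
Let $v$ be a positive function on the positive integers. Suppose that for every $y\ge y_{0}$ there is $x\le\lambda(y)^{2}$ with $v(y)\le(1+c\eta(y))v(x)$. Then $v\le C\max_{x\le y_{1}}v(x)$, where $C$ and $y_{1}$ depend only on $c$ and $y_{0}$.
\end{lem}

\begin{proof}
Choose $y_{1}\ge y_{0}$ so that $\lambda_{2}(\lambda(y)^{2})\le\lambda_{2}(y)/2$ for $y>y_{1}$, and apply the hypothesis until the argument is at most $y_{1}$. Since $\eta(y)=O(\lambda_{2}(y)^{-1/2})$, the errors are dominated by a geometric series.
\end{proof}

\section{The learner}\label{sec:learner}

For $j\ge1$, put
\[
\varepsilon_{j}=\frac{1}{8j^{2}},\qquad\ell_{j}=\Big\lceil\frac{2^{j}}{j^{2}}\Big\rceil,\qquad n_{j}=\lfloor\exp(\varepsilon_{j}^{2}\ell_{j})\rfloor.
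\]
The learner does the following for $s=1,2,\dots$. It requests a function $f_{s}$ consistent with all examples so far, and predicts with $f_{s}$ until it makes a mistake. Then, for each $j\ge1$ such that $2^{j}$ divides $s$, it runs a \emph{phase of order $j$}.

A phase of order $j$ is the weighted majority algorithm \cite{LW94} on the last $\min\{s,n_{j}\}$ functions. They start with weight $1$, and the learner predicts by weighted majority. After each mistake, the weights of the functions that erred are multiplied by $1-\varepsilon_{j}$. The phase ends after $\ell_{j}$ mistakes.

Stop at any time, and suppose that $f_{1},\dots,f_{N}$ have been requested. The number of mistakes is at most $N+\sum_{j}N2^{-j}\ell_{j}\le4N$, so it suffices to bound $N$.

Our elements are the indices $1,\dots,N$. A mistake on the example $(x,y)$ gives the column $\{i:f_{i}(x)\ne y\}$. Thus $\dim\{1,\dots,N\}\le d$. The column \emph{precedes} $t$ if the mistake occurred before $f_{t}$ was requested, in which case it contains no $i\ge t$.

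\begin{defn}
A nonempty set $P$ of indices is \emph{$k$-open} if $\dim(P\cap A)<k$ for every column $A$ that precedes $\max P$. Among sets contained in $n$ consecutive integers, let $\alpha_{k}(n)$ be the largest size of a $k$-open set, and $\gamma_{k}(n)$ the largest size of a set of dimension at most $k$. Note that $\gamma_{-1}(n)=0$.
\end{defn}

\begin{lem}\label{lem:recurrence}
If $k\ge0$ and $n_{j}\ge n$, then
\begin{align}
\gamma_{k}(n)&\le\alpha_{k}(n)+\gamma_{k-1}(n),\label{eq:gamma}\\
\alpha_{k}(n)&\le2(1+j^{-2})\gamma_{k-1}(n)+\alpha_{k}(2^{j}).\label{eq:alpha}
\end{align}
\end{lem}

\begin{proof}
For \eqref{eq:gamma}, it is enough to consider $P$ of dimension exactly $k$. Let $t\in P$ be largest such that $P\cap[t,N]$ has dimension $k$. Then $|P\cap(t,N]|\le\gamma_{k-1}(n)$. If $A$ precedes $t$, then $P\setminus A$ contains $P\cap[t,N]$, so $\dim(P\cap A)<k$ by Remark \ref{rem:dim}. Hence $P\cap[1,t]$ is $k$-open.

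For \eqref{eq:alpha}, first consider a completed phase of order $j$, and write $\varepsilon=\varepsilon_{j}$ and $\ell=\ell_{j}$. Each mistake multiplies the total weight by at most $1-\varepsilon/2$. If a participating index lies in exactly $c$ of the $\ell$ columns of the phase, then
\[
e^{-c(\varepsilon+\varepsilon^{2})}\le(1-\varepsilon)^{c}\le n_{j}e^{-\varepsilon\ell/2}\le e^{\varepsilon^{2}\ell-\varepsilon\ell/2}.
\]
So $c\ge(\frac{1}{2}-2\varepsilon)\ell\ge\ell/(2(1+j^{-2}))$.

Now let $P$ be $k$-open and contained in $n$ consecutive integers. Let $s\ge0$ be the largest multiple of $2^{j}$ less than $\max P$. The set $P\cap(s,N]$ is $k$-open, so it has at most $\alpha_{k}(2^{j})$ members. If $P'=P\cap[1,s]$ is nonempty, all of its members took part in the phase of order $j$ that followed $f_{s}$. By averaging, some column $A$ of that phase satisfies $|P'|\le2(1+j^{-2})|P'\cap A|$. This column precedes $\max P$, so $|P'\cap A|\le\gamma_{k-1}(n)$.
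\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\omega(n)=\max_{k\ge0}3^{-k}\alpha_{k}(n)$. Singletons are $0$-open, so $1\le\omega(n)\le n$. For large $n$, let $j_{0}$ be least such that $n_{j}\ge n$ for all $j\ge j_{0}$, and put $m=2^{j_{0}}$. Then
\begin{equation}\label{eq:m}
\lambda(n)\le m=O(\lambda(n)\lambda_{2}(n)^{6}).
\end{equation}
With $j=\max\{j_{0},k\}$, Lemma \ref{lem:recurrence} gives
\[
\frac{\gamma_{k}(n)}{3^{k}}\le(1+j^{-2})\frac{\gamma_{k-1}(n)}{3^{k-1}}+\frac{\alpha_{k}(2^{j})}{3^{k}}.
\]
The product of the factors $1+j^{-2}$ over all $k$ is $1+O(1/j_{0})$. The last term is at most $\min\{\omega(m),m3^{-k}\}$ for $k\le j_{0}$, and at most $(2/3)^{k}$ for $k>j_{0}$. Summing, we get $3^{-k}\gamma_{k}(n)\le(\lambda(m)+O(1))\omega(m)$ for all $k$. Then \eqref{eq:alpha}, with $j=j_{0}$, yields
\[
\omega(n)\le\frac{2}{3}\big(\lambda(m)+O(1)\big)\omega(m).
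\]

Put $v(n)=\omega(n)/\Lambda(\lambda(n))$. The right-hand side above is $(1+O(1/\lambda(m)))\Lambda(m)v(m)$. By \eqref{eq:regular} and \eqref{eq:m}, $\Lambda(m)\le(1+O(\eta(n)))\Lambda(\lambda(n))$. Therefore $v(n)\le(1+O(\eta(n)))v(m)$. Since also $v(n)\le n$, Lemma \ref{lem:iterate} shows that $v=O(1)$.

Finally, by \eqref{eq:gamma},
\[
N=\gamma_{d}(N)\le\sum_{k=0}^{d}3^{k}\omega(N)=O\big(3^{d}\Lambda(\lambda(N))\big).
\]
This forces $\lambda(N)=O(d)$, and so $N=O(3^{d}\Lambda(d))$ by \eqref{eq:regular}.
\end{proof}

\section{Threads}\label{sec:threads}

The lower bound comes from a game whose elements are positive integers.

\begin{defn}
In round $t$ of the \emph{partition game}, we place each of $1,\dots,t-1$ on \emph{side $0$} or \emph{side $1$}. An opponent then chooses a side $a_{t}$. The column $A_{t}$ consists of the elements on side $a_{t}$, together with the \emph{new} element $t$. A \emph{strategy} is a deterministic rule for our placements. Claims about a strategy are meant to hold for all choices of the opponent.
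\end{defn}

\begin{lem}\label{lem:reduction}
Suppose that some strategy lasts $N$ rounds and ensures $\dim\{1,\dots,N+1\}\le d$. Then every randomized learner makes at least $N/4$ expected mistakes for some finite class of Littlestone dimension at most $d$, some ERM oracle, and some sequence labeled by a member of the class.
\end{lem}

\begin{proof}
Let the opponent choose independent uniform bits $a_{1},\dots,a_{N}$. Given distinct points $x_{1},\dots,x_{N}$, define $h_{1},\dots,h_{N+1}$ to vanish at all other points and to satisfy
\[
h_{s}(x_{t})=a_{t}\iff s\in A_{t}.
\]
This class has dimension at most $d$. Present the points in order, labeled by $h_{N+1}$, so that $x_{t}$ has label $1-a_{t}$. The oracle returns the minimizer whose string of values on $x_{1},\dots,x_{N}$ is lexicographically first.

For $s<t$, the value $h_{s}(x_{t})$ is the side of $s$ in round $t$. The functions $h_{t},\dots,h_{N+1}$ agree with all labels before $x_{t}$, and take both values at $x_{t}$. So the set of restrictions of the class to $x_{1},\dots,x_{t}$ depends only on $a_{1},\dots,a_{t-1}$. If a sample avoids the later points, the oracle's answer restricts to the lexicographically first minimizer in this set. Thus, unless the learner mentions some $x_{s}$ in a call or evaluation before it is presented, everything it sees before its $t$-th prediction is determined by $x_{1},\dots,x_{t}$, by $a_{1},\dots,a_{t-1}$, and by its own random bits.

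This describes a simulation of the learner that never refers to future points. If a presented point turns out to have been mentioned earlier, stop the simulation and let the remaining predictions be $0$. Each simulated prediction is wrong with probability $1/2$.

Now fix the points one at a time. The points mentioned in the simulation before round $t$ form a random finite set. Since $X$ is infinite, we can choose a new point $x_{t}$ that lies in this set with probability at most $1/(4N)$. The simulation then agrees with the real interaction with probability at least $3/4$. Hence the real learner makes at least $N/2-N/4$ expected mistakes, and the same holds for some fixed $a_{1},\dots,a_{N}$.
\end{proof}

For the moment we ignore the dimension of the whole set of elements, and ask only that it break into few pieces of small dimension.

\begin{defn}
Let $k\ge1$. At the end of a game, a set $V$ is a \emph{$k$-thread} if for every round $t$, either $\dim(V\cap A_{t})<k$, or else $a_{t}=0$ and $V\subseteq A_{t}$. A strategy \emph{yields $L$ $k$-threads} if at its end the elements created can be partitioned into $L$ $k$-threads, some possibly empty. The triple $(k,r,w)$ is \emph{achievable} if for every integer $L\ge w$, some strategy lasts at least $r(L-w)$ rounds and yields $L$ $k$-threads.
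\end{defn}

Thus $r$ is essentially the average size of a thread, and $w$ is an overhead.

\begin{rem}
A $k$-thread has dimension at most $k$. Every set of dimension less than $k$ is a $k$-thread, so $(k,1,0)$ is achievable by using singletons. A strategy that yields $L$ $k$-threads still does so if it is stopped early.
\end{rem}

A strategy can be executed during consecutive rounds of a longer game, where it places only the elements created in those rounds. We call this a \emph{run}. We shall never split a thread after the end of its run. Hence the dimensions of its subsets are the same in the run as in the longer game.

\begin{lem}\label{lem:alternate}
Let $k\ge2$, $R=2k-2$, and $k_{i}=k-\lceil i/2\rceil$. Let $B_{1},\dots,B_{R}$ come from disjoint runs, in this order, with $B_{i}$ a $k_{i}$-thread of its run. Consider a round before which exactly the runs of $B_{1},\dots,B_{j}$ have ended. Suppose that $B_{1},\dots,B_{j}$ are on alternating sides, and that $B_{j}$ is on side $1$ if $j\ge1$ and the round belongs to the run of $B_{j+1}$. Then the column $A$ of this round meets $B_{1}\cup\dots\cup B_{R}$ in a set of dimension less than $k$.
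\end{lem}

\begin{proof}
The intersection has the form $B_{i_{1}}\cup\dots\cup B_{i_{s}}\cup E$, where $i_{1}<\dots<i_{s}$ have the same parity, and $E$ is either empty or a subset of a later thread $B_{j+1}$ with $\dim E<k_{j+1}$. Indeed, if $\dim(A\cap B_{j+1})\ge k_{j+1}$, then $A$ contains $B_{j+1}$ and side $0$ was chosen, so $B_{j+1}$ continues the alternation. Note that $k>k_{i_{1}}>\dots>k_{i_{s}}>\dim E$.

Start from $E$ and add the threads from last to first. Suppose that the union $Y$ so far has dimension less than $k_{i}$, and that $B_{i}$ is next. A column that does not split $B_{i}$ leaves a half of $B_{i}\cup Y$ inside $Y$. A column that splits $B_{i}$ belongs to its run, so it misses $Y$ and meets $B_{i}$ in dimension less than $k_{i}$. By Remark \ref{rem:dim}, $\dim(B_{i}\cup Y)\le k_{i}$. The lemma follows by induction.
\end{proof}

\begin{lem}\label{lem:plain}
If $k\ge2$ and $(i,r_{i},w)$ is achievable for $1\le i<k$, then so is $(k,2\sum_{i<k}r_{i},w)$.
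\end{lem}

\begin{proof}
Make $R$ consecutive runs, the $i$-th yielding $L$ $k_{i}$-threads. During each run, put the previous run on side $1$, the one before it on side $0$, and so on. Form $L$ disjoint sets, each a union of one thread from every run. They are $k$-threads by Lemma \ref{lem:alternate}.
\end{proof}

Lemma \ref{lem:plain} alone gives threads of size proportional to $3^{k}$. It misses the last term of \eqref{eq:alpha}, which suggests that a further $k$-thread can be appended for free if it is built quickly. To append it, the older part must stay out of the opponent's choices during that short time. We arrange this by preparing a candidate for every sequence of choices, and recycling the candidates that fail.

\begin{lem}\label{lem:gain}
Let $k\ge2$ and $0<\varepsilon<1/2$, and let $(i,r_{i},w)$ be achievable for $1\le i<k$. Suppose that some strategy lasts exactly $m$ rounds and yields $L$ $k$-threads. Put
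\[
R=2k-2,\qquad T=\lceil R2^{m}/\varepsilon\rceil,\qquad b=\max\{2^{m}L,\lceil w/\varepsilon\rceil\},\qquad W=2R^{2}T^{R}b.
\]
Then $\big(k,\ (1-2\varepsilon)(m/L+2\sum_{i<k}r_{i}),\ W+2L\big)$ is achievable.
\end{lem}

\begin{proof}
We maintain a rooted forest. Each vertex has a \emph{rank} $i\in\{1,\dots,R\}$ and is a $k_{i}$-thread of a finished run, with $k_{i}$ as in Lemma \ref{lem:alternate}. Its children have rank $i-1$. A child is always placed opposite its parent. Roots are placed on side $1$ unless we say otherwise. Elements that are neither in the forest nor in the current run are placed on side $0$.

Let $b_{i}=T^{R-i}b$. To \emph{restock} rank $i$, proceed as follows. If $i>1$ and there are fewer than $b_{i-1}$ roots of rank $i-1$, first restock rank $i-1$. Then make a run that yields $b_{i}$ $k_{i}$-threads and lasts at least $(1-\varepsilon)r_{k_{i}}b_{i}$ rounds. Add these threads as roots of rank $i$. If $i>1$, give each of them $T$ roots of rank $i-1$ as children.

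Starting from the empty forest, repeat the following steps $J$ times.
\begin{enumerate}
\item If there are fewer than $b$ vertices of rank $R$, restock rank $R$.
\item Take $2^{m}L$ vertices of rank $R$, and from each follow a path down to rank $1$. This is possible because, by step (5), every vertex of rank greater than $1$ has a child. Assign each pattern $p\in\{0,1\}^{m}$ to $L$ of these disjoint paths. Delete the edges of the paths, so that their vertices become roots.
\item Run the $m$-round strategy; call this run a \emph{window}. In its $t$-th round, place all vertices of each path with pattern $p$ on side $p_{t}$.
\item For each of the $L$ threads $Z$ of the window, exactly one pattern agrees with the opponent's choice in precisely those rounds whose column meets $Z$ in dimension at least $k$. Select a path $B_{R},\dots,B_{1}$ with this pattern, using different paths for different $Z$. Remove its vertices from the forest, making their children roots, and \emph{output} $V=B_{1}\cup\dots\cup B_{R}\cup Z$.
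\item \emph{Discard} every vertex of rank greater than $1$ that has no children left. Such a vertex lay on one of the paths, so it is a root.
\end{enumerate}

We check that an output $V$ is a $k$-thread. The vertex $B_{i}$ was a root throughout the run of $B_{i+1}$, and was its child from then until the window of $Z$. So Lemma \ref{lem:alternate} covers all rounds before that window. During the window, if $\dim(Z\cap A)<k$, then $A$ misses every $B_{i}$, and $V\cap A=Z\cap A$. Otherwise side $0$ was chosen, and $A$ contains $Z$ and every $B_{i}$. After the window, $V$ stays on side $0$. The discarded vertices and those remaining in the forest are also $k$-threads, since they have dimension less than $k$.

Next we count these threads. There are $JL$ outputs. A vertex is discarded only after $T$ edges to its children have been deleted in step (2), so there are at most $JR2^{m}L/T\le\varepsilon JL$ discards. Let $N_{i}$ be the largest number of vertices of rank $i$ ever in the forest at once. Rank $i$ is restocked only when it has fewer than $b_{i}$ roots, so $N_{R}\le2b$ and $N_{i}\le TN_{i+1}+2b_{i}$ for $i<R$. Hence $N_{i}\le2(R-i+1)b_{i}$, and the forest never has more than $W$ vertices. Altogether there are at most $(1+\varepsilon)JL+W$ threads.

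At least $JL$ vertices of each rank were created, so the number of rounds is at least $(1-\varepsilon)JL(m/L+2\sum_{i<k}r_{i})$. Given a target of $L^{*}\ge W+2L$ threads, take $J=\lfloor(L^{*}-W)/((1+\varepsilon)L)\rfloor$. Then $(1+\varepsilon)JL\ge L^{*}-W-2L$, which gives the claim.
\end{proof}

\begin{thm}\label{thm:threads}
There is $c>0$ such that $(k,c3^{k}\Lambda(y),3^{y})$ is achievable for all integers $k\ge y\ge1$.
\end{thm}

\begin{proof}
Let $v(y)$ be the infimum of those $v\ge1$ for which $(k,3^{k}\Lambda(y)/v,3^{y})$ is achievable for all $k\ge y$. We must show that $v$ is bounded. Singletons and Lemma \ref{lem:plain} achieve $(k,\frac{2}{9}3^{k},0)$ for all $k$, so each $v(y)$ is finite.

For large $y$, put
\[
x=\lfloor\lambda(y)/\lambda_{2}(y)\rfloor,\qquad K=\lfloor\lambda(y)\rfloor-4x,\qquad m=3^{K+3x},\qquad\varepsilon=K^{-2}.
\]
Fix any positive $u<\Lambda(x)/v(x)$, and note that $u\le3^{x}$. For $x\le k\le K$, some $m$-round strategy yields $L_{k}$ $k$-threads, where
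\[
L_{k}=\min\big\{m,\ \lceil m/(u3^{k})\rceil+3^{x}\big\}.
\]
Since $(3^{x}+1)u3^{k}/m\le2\cdot3^{-x}\le\varepsilon$, we have $m/L_{k}\ge(1-\varepsilon)u3^{k}$.

Write $S_{k}=r_{1}+\dots+r_{k}$, where
\[
r_{k}=\begin{cases}
1 & \text{if }k<x,\\
(1-3\varepsilon)(u3^{k}+2S_{k-1}) & \text{if }x\le k\le K,\\
2S_{k-1} & \text{if }k>K.
\end{cases}
\]
Every $(k,r_{k},3^{y})$ is achievable. Indeed, use singletons in the first range, Lemma \ref{lem:gain} in the second, and Lemma \ref{lem:plain} in the third. In each application of Lemma \ref{lem:gain} we have $R\le2K$ and $T\le2^{2m}$, so an overhead $w\ge1$ grows by a factor of at most $2^{5Km}$. The final overhead is at most $2^{5K^{2}m}\le3^{y}$, because $m\le3^{-x}y$ and $5K^{2}\le3^{x}$.

In the second range $S_{k}\ge(1-3\varepsilon)(3S_{k-1}+u3^{k})$. Summing,
\[
3^{-K}S_{K}\ge(1-3\varepsilon)^{K}(K-x)u\ge\big(1-O(1/\lambda_{2}(y))\big)\lambda(y)u.
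\]
For $k>K$, and in particular for $k\ge y$, we have $3^{-k}r_{k}=\frac{2}{3}3^{-K}S_{K}$. On the other hand, \eqref{eq:regular} gives
\[
\Lambda(y)=\frac{2}{3}\lambda(y)\Lambda(\lambda(y))\le\big(1+O(\eta(y))\big)\frac{2}{3}\lambda(y)\Lambda(x).
\]
Letting $u$ tend to $\Lambda(x)/v(x)$, we obtain $v(y)\le(1+O(\eta(y)))v(x)$. Now apply Lemma \ref{lem:iterate}.
\end{proof}

\section{Packing}\label{sec:packing}

It remains to assemble about $3^{D}$ threads while adding only $D+O(1)$ to the dimension. The obstacle is that we know nothing about the union of two threads from the same run. We keep such threads apart with an error-correcting code.

Fix a large integer $D$, and a strategy that lasts exactly $n$ rounds and yields $L$ $k$-threads. Assume that $L$ is a power of $2$ and that $n,L\le2^{D/40}$. Call a run of this strategy a \emph{group}.

Our game is a sequence of \emph{batches}, indexed in lexicographic order by $\sigma\in\{0,1\}^{D}$. Let $Z(\sigma)$ be the set of positions where $\sigma$ is $0$, and write $\ell=|Z(\sigma)|$. If $\ell<D/2$, the batch is empty. Otherwise it consists of $Q=2^{\ell}/L$ consecutive groups, numbered $0,\dots,Q-1$, and its $2^{\ell}$ threads receive distinct \emph{colors} in $\{0,1\}^{Z(\sigma)}$. A \emph{$j$-subcube} is a set of colors obtained by fixing all but $j$ coordinates.

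\begin{lem}\label{lem:colors}
The colors can be allotted to the groups in advance, $L$ to each, so that:
\begin{enumerate}
\item two colors of the same group differ in at least $\ell/4$ coordinates;
\item for every interval $I$ of groups and every $j$-subcube, at most $6|I|2^{j}/Q+4\ell$ groups in $I$ have a color in the subcube.
\end{enumerate}
\end{lem}

\begin{proof}
By the Gilbert--Varshamov bound \cite{MS77}, there is a binary linear code of length $\ell$, dimension $\log_{2}L\le\ell/20$, and minimum distance at least $\ell/4$. Give its cosets to the groups in uniformly random order. Then (1) holds. The count in (2) is hypergeometric with mean $\mu\le|I|2^{j}/Q$. By the Chernoff bound for sampling without replacement \cite{Hoe63}, it exceeds any $z\ge6\mu$ with probability at most $2^{-z}$. There are at most $4^{\ell}3^{\ell}<2^{4\ell}$ pairs of an interval and a subcube, so some order satisfies (2).
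\end{proof}

During group $g$ of batch $\sigma$, we place the older threads as follows.
\begin{itemize}
\item For an earlier group $g'$ of the same batch, find the most significant ternary digit in which $g'$ and $g$ differ. That digit of $g'$ is $0$ or $1$, and all of $g'$ goes on that side.
\item For a thread of an earlier batch $\tau$, find the first position $p$ in which $\tau$ and $\sigma$ differ. Then $p\in Z(\tau)$, and the side of the thread is coordinate $p$ of its color.
\end{itemize}
Below, dimension refers to all columns of this game.

\begin{lem}\label{lem:batch}
There is an absolute constant $c_{0}\in\mathbb{N}$ such that, in every batch, the union of the threads with colors in a given $j$-subcube has dimension at most $j+k+c_{0}$.
\end{lem}

\begin{proof}
First consider a union of $q\ge1$ threads from distinct groups. A column splits at most one of them, so it leaves a half that meets at most $\lceil q/2\rceil$ of them. By induction, the union has dimension at most
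\begin{equation}\label{eq:union}
\lceil\log_{2}q\rceil+k.
\end{equation}
Together with Lemma \ref{lem:colors}(1), this settles the case $j<\ell/4$.

Suppose that $j\ge\ell/4$, and let $h$ be least with $3^{h}\ge Q$. A \emph{block of level $i$} is the set of groups in an interval $[s3^{i},(s+1)3^{i})$, with $s$ an integer. Start with the given union $V$. Repeatedly take a column that splits $V$ into halves of dimension at least $\dim V-1$, and replace $V$ by one of the halves. We maintain integers $j'$ and $a$, initially $j$ and $0$, such that:
\begin{itemize}
\item the number of steps taken is $(j-j')+a$;
\item the colors occurring in $V$ lie in a $j'$-subcube;
\item the groups meeting $V$ lie in successive blocks $I_{1}<I_{2}<\cdots$ of strictly decreasing levels, all at most $h-a$, followed by at most one further group.
\end{itemize}

Columns of earlier batches miss $V$. A column of a later batch that splits $V$ tests a free coordinate of the color; take either half and decrease $j'$. For a column from a group $g$ of the present batch, increase $a$ and choose as follows. If no block remains, take either half. Otherwise $g$ cannot come before $I_{1}$, since the column would miss $V$. If $g$ comes after $I_{1}$, then all of $I_{1}$ is on one side, and we take the half that avoids it. If $g\in I_{1}$, take the half inside the column. By the rule on ternary digits, it lies in at most one block of each level below that of $I_{1}$, in decreasing order, followed by $g$. So the three conditions persist.

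Stop as soon as $\dim V=0$, or $j'<\ell/4$, or $a=\lfloor\ell/8\rfloor$. Then $j'\ge\ell/4-1$ and $a\le\ell/8\le h$. The blocks and the further group form at most $h+2$ intervals, of total length $O(3^{-a}Q)$. By Lemma \ref{lem:colors}(2), the number of groups meeting $V$ is
\[
O(2^{j'}3^{-a}+\ell^{2})=O(2^{j'}3^{-a}),
\]
since $2^{j'}3^{-a}\ge2^{\ell/20-1}$.

The original dimension is at most $(j-j')+a+\dim V$. If $\dim V=0$, this is at most $j$, as $a\le j'$. If $j'<\ell/4$, then $V$ meets at most one thread of each group, and \eqref{eq:union} gives the bound $j+k+O(1)$. In the remaining case $a=\lfloor\ell/8\rfloor$, and $\dim V\le\log_{2}|V|$ gives the bound
\[
j-(\log_{2}3-1)\lfloor\ell/8\rfloor+\log_{2}n+O(1).
\]
This is at most $j+O(1)$, because $\log_{2}n\le\ell/20$.
\end{proof}

\begin{lem}\label{lem:global}
Let $\kappa=k+c_{0}+1$. Every column $A$ of the game satisfies $\dim A<D+\kappa$.
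\end{lem}

\begin{proof}
Let $\pi$ be a binary string of length at most $D$, and let $\rho$ prescribe some of the color coordinates in $Z(\pi)$. Let $V(\pi,\rho)$ be the union of the threads whose batch extends $\pi$ and whose color agrees with $\rho$. Put
\[
\beta(\pi,\rho)=D+\kappa-(\text{number of $1$s in }\pi)-|\rho|\ \ge\ \kappa.
\]
We claim that $\dim(A\cap V(\pi,\rho))<\beta(\pi,\rho)$ for every column $A$ whose batch extends $\pi$. The lemma is the case of empty $\pi$. We use downward induction on the length of $\pi$, and for fixed $\pi$, downward induction on $|\rho|$. Write $\beta=\beta(\pi,\rho)$.

If $\pi$ has length $D$, then $\rho$ defines a $(\beta-\kappa)$-subcube, and Lemma \ref{lem:batch} applies. If the batch of $A$ extends $\pi0$, then $A\cap V(\pi,\rho)=A\cap V(\pi0,\rho)$ and $\beta(\pi0,\rho)=\beta$, so the induction hypothesis applies.

Suppose then that the batch of $A$ extends $\pi1$. We have $A\cap V(\pi,\rho)=U\cup Y$, with
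\[
U=V(\pi0,\rho'),\qquad Y=A\cap V(\pi1,\rho),
\]
where $\rho'$ extends $\rho$ by setting coordinate $|\pi|+1$ to the side chosen for $A$. Here $\beta(\pi0,\rho')=\beta(\pi1,\rho)=\beta-1$, so $\dim Y<\beta-1$ by induction. By Remark \ref{rem:dim}, it suffices to show that each column $A'$ leaves a half of $U\cup Y$ of dimension less than $\beta-1$. There are four cases, according to the batch of $A'$.
\begin{itemize}
\item It comes before all extensions of $\pi$. Then $A'$ misses $U\cup Y$.
\item It extends $\pi0$. Then $A'$ misses $Y$, and $\dim(A'\cap U)<\beta-1$ by induction.
\item It extends $\pi1$. Then $A'$ does not split $U$, so one half lies in $Y$.
\item It comes after all extensions of $\pi$. Then on $V(\pi,\rho)$ the column $A'$ tests a single coordinate in $Z(\pi)$. If $\rho$ prescribes that coordinate, one half is empty. Otherwise each half is $A\cap V(\pi,\rho'')$ with $|\rho''|=|\rho|+1$, and the induction hypothesis applies.\qedhere
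\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
For bounded $d$, use Lemma \ref{lem:reduction} with $N=1$. So let $d$ be large, and put $k=\lfloor d/300\rfloor$ and $D=d-k-c_{0}-1$. By Theorem \ref{thm:threads}, $(k,r,3^{k})$ is achievable with $r=c3^{k}\Lambda(k)$. Let $L$ be the power of $2$ in $[2\cdot3^{k},4\cdot3^{k})$. Then some strategy lasts exactly $n=\lceil rL/2\rceil$ rounds and yields $L$ $k$-threads. Both $n$ and $L$ are at most $27^{k}\le2^{D/40}$, so the construction of this section applies.

Let $N$ be the number of rounds in the resulting game. By Lemma \ref{lem:global} and Remark \ref{rem:dim}, $\dim\{1,\dots,N+1\}\le D+\kappa=d$. Moreover,
\[
N=\frac{n}{L}\sum_{\ell\ge D/2}\binom{D}{\ell}2^{\ell}\ge\frac{r}{2}\cdot\frac{3^{D}}{2}=\Omega\big(3^{d}\Lambda(k)\big).
\]
By \eqref{eq:regular}, $\Lambda(k)=\Omega(\Lambda(d))$. Lemma \ref{lem:reduction} completes the proof.
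\end{proof}

\section{Conclusion and future work}

We have shown that oracle access raises the optimal mistake bound from $d$ to $\Theta(3^{d}\Lambda(d))$. In the worst case, randomization and arbitrarily many ERM calls together save only a constant factor over a deterministic learner that asks for one consistent hypothesis per mistake. We have not determined whether the ratio of the optimal bound to $3^{d}\Lambda(d)$ converges.

Our lower bound uses the fact that hypotheses are black boxes, so that the learner cannot locate future points in advance. If the oracle instead hands over a complete description of each hypothesis, the upper bound still holds, but we do not know whether the factor $\Lambda(d)$ is necessary.

Finally, the algorithms of \cite{AADDF23} also apply to real-valued classes, and to finding equilibria of infinite games with best-response oracles. It would be interesting to know whether a recurrence like that of Lemma \ref{lem:recurrence} gives sharp bounds there, with the sequential fat-shattering dimension in place of $d$.

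\end{document}
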